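# A short proof of the kaleidoscopic theorem for distance graphs over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart, Iosevich, Koh, Senger and Uriarte-Tuero showed that a large subset of $\mathbb F_q^d$ contains the expected number of $k$-point configurations with $n$ prescribed distances. Their proof and the later ones rest on Weil's bound for Kloosterman sums. For every $k\ge3$ we give a proof that uses only one variance computation and the Cauchy–Schwarz inequality. The remaining case $k=2$ is the earlier theorem of Iosevich and Rudnev, and we include its short derivation from Weil's bound.

## 1. Introduction

Let $q$ be an odd prime power, let $d\ge2$, and write $\|x\|=x_1^2+\dots+x_d^2$ for $x\in\mathbb F_q^d$. A *pattern* $H$ is a finite simple graph in which each edge $uv$ has a length $a_{uv}\in\mathbb F_q^*$. A *realization* of $H$ in a set $E\subseteq\mathbb F_q^d$ is a map $v\mapsto x_v\in E$ with $\|x_u-x_v\|=a_{uv}$ for every edge $uv$. Let $N(H)$ be the number of realizations.

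We prove the main theorem of [1] (Theorem 1.4 there), with explicit error terms.

**Theorem 1.** *Let $H$ be a pattern with $k$ vertices and $n$ edges, where $1\le k-1\le n\le d$. Let $C>1$ and suppose that*
$$|E|\ge C\,q^{d(k-1)/k}\,q^{n/k}.\tag{1}$$
*Then $N(H)=(1+\theta)|E|^kq^{-n}$, where*

* *(a) $\theta=O_n(C^{-1}q^{-1/6})$ if $k\ge3$;*
* *(b) $|\theta|\le 2/C$ if $k=2$.*

*The same holds if only injective realizations are counted.*

In [1] the conclusion is written $\theta=o(1)$, for $C$ sufficiently large. For $k=2$ this has to mean that $\theta\to0$ as $C\to\infty$, since an example in Section 4 shows that it fails for fixed $C$. In Section 5 we deduce the "kaleidoscopic pseudo-randomness" of the distance graph [1, Theorem 1.1]. The results of [1] on diameters are separate and are not treated here.

### Previous proofs

The case $k=2$ is due to Iosevich and Rudnev [2], and the case of complete graphs to Hart and Iosevich [3]. For general patterns I know of three arguments.

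* The proof in [1] adds one vertex at a time. It takes Fourier transforms in $k-1$ vector variables and sorts the error terms according to which frequencies vanish.
* Vinh [4] obtained the asymptotic formula for $|E|\gg q^{(d-1)/2+k-1}$. He used the eigenvalues of the distance graph, the expander mixing lemma, and Alon's edge-deletion argument [5, Theorem 4.10].
* Iosevich and Parshall [6] obtained it for $|E|\gg q^{(d-1)/2+\Delta}$, where $\Delta$ is the maximum degree. They combined edge deletion with a Fourier estimate for a single edge. This is the simplest earlier argument that I know.

The theorems stated in [4, 6] do not contain Theorem 1. For a three-edge star in $\mathbb F_q^4$ they are vacuous, while (1) asks only for $Cq^{15/4}$ points. Their method does reach Theorem 1, however: the exponent in Theorem 2 below is implicit in the last step of Vinh's proof.

All three arguments depend on the Fourier decay of spheres. That estimate needs Gauss sums and, for even $d$, Weil's bound for Kloosterman sums, a case of the Riemann hypothesis for curves.

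### What is new

The main point is that **this analytic input is unnecessary for all $k\ge3$**. If the edge being deleted meets another edge, then one of its endpoints is already confined to a sphere. On a sphere, a distance condition is linear. Counting points on hyperplanes then gives exactly the estimate that Weil's bound gives, including the constant $2$ (Lemma 4(b)). If the edge meets no other edge, a weaker count suffices.

The second simplification is to follow the *square root* of the number of realizations. The induction then reduces to one inequality and needs no hypothesis on $|E|$. It gives the following.

**Theorem 2.** *Let $m\ge2$ and let $E\subseteq\mathbb F_q^d$ be nonempty. Let $H$ be a pattern with $k$ vertices and $n$ edges such that $\deg u+\deg v-1\le m$ for every edge $uv$. Then*
$$\left|\sqrt{\frac{N(H)}{|E|^kq^{-n}}}-1\right|\le(1+\varepsilon)^n-1,\qquad\text{where }\ \varepsilon=\frac{2q^{(d+m)/2}}{|E|}.$$

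Taking $m=n$ gives Theorem 1(a), and lowers its exponent from $d-\frac{d-n}{k}$ to $d-\frac{d-n}{2}$. Taking $m=2\Delta-1$ recovers the Iosevich–Parshall threshold for every $\Delta\ge2$, now without exponential sums.

Sections 2 and 3 prove Theorems 2 and 1(a) from scratch. They use no characters and no eigenvalues, and do not even need the number of points on a sphere.

I do not remove Weil's bound from the case $k=2$. The paper [7] gives an elementary proof of the Iosevich–Rudnev distance bound in odd dimensions, and notes that the only known proof in all dimensions uses Weil's bound.

### Ideas taken from elsewhere

Edge deletion, including the Cauchy–Schwarz step (2), comes from [4, 5, 6]. Lemma 3 is the standard point–hyperplane incidence bound, proved by a second moment as in [8, 9]. Lemma 4(a) is a case of the point–sphere bound of [8, 10]. The reduction of distances to dot products when both points lie on the same sphere is used in [11].

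## 2. Counting pairs

An *affine function* on $\mathbb F_q^s$ is a function $\ell(x)=w\cdot x+c$. We allow $w=0$.

**Lemma 3.** *Let $P\subseteq\mathbb F_q^s$. Let $(\ell_i)_{i\in I}$ be a family of affine functions, none identically zero, and each proportional to at most $\mu$ members of the family (itself included). Then*
$$\left|\#\{(x,i)\in P\times I:\ell_i(x)=0\}-\frac{|P||I|}{q}\right|\le\sqrt{\mu\,q^{s-1}|P||I|}.$$

*Proof.* Put $F(\ell)=\#\{x\in P:\ell(x)=0\}-|P|/q$. Choose $\ell$ uniformly among all $q^{s+1}$ affine functions. For $x\ne x'$, the pair $(\ell(x),\ell(x'))$ is uniform on $\mathbb F_q^2$. So the events $\ell(x)=0$ have probability $1/q$ and are pairwise independent. Adding variances gives
$$\sum_\ell F(\ell)^2=q^{s+1}\,|P|\,\frac1q\Big(1-\frac1q\Big)=(q-1)q^{s-1}|P|.$$
We have $F(t\ell)=F(\ell)$ for $t\in\mathbb F_q^*$, and no function occurs more than $\mu$ times in the list $(t\ell_i)_{t\in\mathbb F_q^*,\,i\in I}$. Hence $\sum_iF(\ell_i)^2\le\mu q^{s-1}|P|$. Apply Cauchy–Schwarz to $\sum_iF(\ell_i)$. ∎

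For $A,B\subseteq\mathbb F_q^d$ and $a\in\mathbb F_q$, put
$$D_a(A,B)=\#\{(x,y)\in A\times B:\|x-y\|=a\}-\frac{|A||B|}{q}.$$

**Lemma 4.**

* *(a) For all $A,B,a$, we have $|D_a(A,B)|\le q^{d/2}\sqrt{|A||B|}$.*
* *(b) If $A$ lies on a sphere $\{x:\|x-p\|=b\}$ with $b\ne0$, then $|D_a(A,B)|\le2q^{(d-1)/2}\sqrt{|A||B|}$.*

*Proof.* (a) Apply Lemma 3 to $P=\{(x,\|x\|):x\in A\}\subseteq\mathbb F_q^{d+1}$ and the functions
$$(x,h)\mapsto h-2x\cdot y+\|y\|-a\qquad(y\in B).$$
These functions are distinct and all have $h$-coefficient $1$, so we may take $\mu=1$.

(b) Translate so that $p=0$, and put $c=b-a$. For $x\in A$,
$$\|x-y\|=a\iff\ell_y(x)=0,\qquad\text{where }\ \ell_y(x)=\|y\|+c-2x\cdot y.$$
Split $B$ into $B_0=\{y\in B:\|y\|+c=0\}$ and $B_1=B\setminus B_0$.

For $y\in B_1$, the function $\ell_y$ is not identically zero. If $\ell_{y'}=t\ell_y$, then $y'=ty$ and
$$t^2\|y\|-t(\|y\|+c)+c=0.$$
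The coefficient of $t$ is nonzero, so there are at most two such $t$. Thus Lemma 3 applies with $\mu=2$ to the point set $A$ and the functions $(\ell_y)_{y\in B_1}$.

For $y\in B_0$, the condition is $x\cdot y=0$, and we exchange the roles of $x$ and $y$. Since $b\neq0$, every $x\in A$ is nonzero, and $tx\in A$ forces $t=\pm1$. Thus Lemma 3 applies with $\mu=2$ to the point set $B_0$ and the functions $(y\mapsto x\cdot y)_{x\in A}$.

Adding the two estimates gives
$$|D_a(A,B)|\le\sqrt{2q^{d-1}|A|}\,\Big(\sqrt{|B_0|}+\sqrt{|B_1|}\Big)\le2q^{(d-1)/2}\sqrt{|A||B|}.\qquad∎$$

## 3. Counting patterns

**Proof of Theorem 2.** For a pattern $G$ with $v(G)$ vertices and $e(G)$ edges, put
$$M(G)=|E|^{v(G)}q^{-e(G)},\qquad r(G)=\sqrt{N(G)/M(G)}.$$
Fix $m$. We show that $|r(H)-1|\le(1+\varepsilon)^n-1$ by induction on $n$. If $n=0$ then $r(H)=1$. This includes the pattern with no vertices, which has one realization.

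Otherwise choose an edge $uv$, of length $a$. Let $H'$ be $H$ without this edge, and let $H''$ be $H$ without the vertices $u$ and $v$. Then $H''$ has $n-j$ edges, where $j=\deg u+\deg v-1\le m$.

Fix a realization $z$ of $H''$. Since $u$ and $v$ are not adjacent in $H'$, the extensions of $z$ to $H'$ form a product $A_z\times B_z$. Here $A_z$ is the set of $x\in E$ with $\|x-z_w\|=a_{uw}$ for all neighbours $w\ne v$ of $u$, and $B_z$ is defined in the same way for $v$. In particular, $N(H')=\sum_z|A_z||B_z|$.

If $j\ge2$, then one endpoint, say $u$, has a neighbour $w$ in $H''$. So $A_z$ lies on the sphere $\|x-z_w\|=a_{uw}\ne0$. Lemma 4 therefore gives
$$|D_a(A_z,B_z)|\le\lambda\sqrt{|A_z||B_z|},\qquad\text{where }\ \lambda=\begin{cases}q^{d/2}&\text{if }j=1,\\2q^{(d-1)/2}&\text{if }j\ge2.\end{cases}$$
Sum over $z$ and apply Cauchy–Schwarz:
$$\Big|N(H)-\frac{N(H')}{q}\Big|=\Big|\sum_zD_a(A_z,B_z)\Big|\le\lambda\sqrt{N(H')\,N(H'')}.\tag{2}$$

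Divide (2) by $M(H)$, using $M(H')=qM(H)$ and $M(H'')=q^j|E|^{-2}M(H)$. Since $m\ge\max(j,2)$, in both cases $\lambda q^{(j+1)/2}\le2q^{(d+m)/2}$. We obtain
$$|r(H)^2-r(H')^2|\le\frac{\lambda q^{(j+1)/2}}{|E|}\,r(H')\,r(H'')\le\varepsilon\,r(H')\,r(H'').$$
Dividing by $r(H)+r(H')$ gives
$$|r(H)-r(H')|\le\varepsilon\,r(H''),\tag{3}$$
which is trivially true if that sum is zero.

Both $H'$ and $H''$ satisfy the degree hypothesis and have at most $n-1$ edges. By induction,
$$|r(H)-1|\le\big((1+\varepsilon)^{n-1}-1\big)+\varepsilon(1+\varepsilon)^{n-1}=(1+\varepsilon)^n-1.\qquad∎$$

**Proof of Theorem 1(a).** Hypothesis (1) says that $|E|\ge Cq^{d-(d-n)/k}$. Since $C>1$ and $|E|\le q^d$, we have $d-n\ge1$. As $k\ge3$,
$$\delta:=\frac{q^{(d+n)/2}}{|E|}\le C^{-1}q^{-(d-n)(\frac12-\frac1k)}\le C^{-1}q^{-1/6}.$$
Also $n\ge k-1\ge2$, so Theorem 2 applies with $m=n$ and $\varepsilon=2\delta$. It gives $N(H)=(1+O_n(\delta))M(H)$.

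The number of non-injective maps from the vertices of $H$ to $E$ is at most
$$\binom k2|E|^{k-1}=\binom k2\frac{q^n}{|E|}M(H)\le\binom{n+1}2\,\delta\,M(H).$$
So the same formula counts the injective realizations. ∎

**Remark.** One may also forbid a bounded number of distances, zero included, on the non-edges of $H$, as is done inside the proof in [1]. Let $H^+$ be $H$ with a new edge $uv$ of length $a\in\mathbb F_q$. Lemma 4 allows $a=0$, so (3) applies to this edge with $m=n+1$. It gives $r(H^+)=O_n(1+\sqrt q\,\delta)$. Hence $N(H^+)=O_n(q^{-1}+\delta^2)M(H)$, which is negligible.

## 4. Two points

This section is the argument of Iosevich and Rudnev [2]. Let $\chi$ be a nontrivial additive character of $\mathbb F_q$ and let $\eta$ be the quadratic character. We use two classical facts (see [12] and [13, Chapters 11–12]).

* **Gauss.** For $t\ne0$, we have $\sum_{x\in\mathbb F_q}\chi(tx^2)=\eta(t)g$, where $g$ does not depend on $t$ and $|g|=\sqrt q$.
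* **Weil, Salié.** For $\alpha\in\mathbb F_q^*$, $\beta\in\mathbb F_q$ and $\phi\in\{1,\eta\}$, we have $\big|\sum_{t\ne0}\phi(t)\chi(\alpha t+\beta/t)\big|\le2\sqrt q$.

**Lemma 5.** *If $a\ne0$, then $|D_a(A,B)|\le2q^{(d-1)/2}\sqrt{|A||B|}$ for all $A,B\subseteq\mathbb F_q^d$.*

*Proof.* By orthogonality, $D_a(A,B)=\sum_{x\in A,\,y\in B}f(x-y)$, where $f(x)=q^{-1}\sum_{t\ne0}\chi(t(\|x\|-a))$. The functions $x\mapsto\chi(\xi\cdot x)$ form an orthogonal eigenbasis for the matrix $(f(x-y))_{x,y}$. Completing the square shows that the eigenvalues are
$$\sum_xf(x)\chi(-\xi\cdot x)=\frac{g^d}{q}\sum_{t\ne0}\eta(t)^d\,\chi\Big(-at-\frac{\|\xi\|}{4t}\Big).$$
So the matrix has operator norm at most $2q^{(d-1)/2}$. ∎

**Proof of Theorem 1(b).** Here $H$ is a single edge, every realization is injective, and (1) reads $|E|\ge Cq^{(d+1)/2}$. Lemma 5 with $A=B=E$ gives $|\theta|\le2q^{(d+1)/2}/|E|\le2/C$. ∎

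A reader content to use Weil's bound throughout can substitute Lemma 5 for Lemma 4 in the proof of Theorem 2. Sections 3 and 4 then prove all of Theorem 1 without Section 2.

**The error of order $1/C$ is unavoidable.** Let $d=3$ and $q\equiv1\pmod 4$, and choose $i\in\mathbb F_q$ with $i^2=-1$. In the coordinates $X=x_1+ix_2$, $Y=x_1-ix_2$, $Z=x_3$, we have $\|x\|=XY+Z^2$.

Let $C\le q$ be a positive integer, and let $E$ consist of the points whose $X$-coordinate lies in a fixed set of size $C$. Then $|E|=Cq^2=Cq^{(d+1)/2}$. Among the ordered pairs in $E$ at distance $1$, there are $C(C-1)q^3$ with different $X$-coordinates and $2Cq^3$ with equal $X$-coordinates. The total is $(1+1/C)|E|^2/q$, however large $q$ is.

## 5. Kaleidoscopic pseudo-randomness

Fix $d\ge2$. Colour each pair $\{x,y\}\subseteq\mathbb F_q^d$ by $\|x-y\|$ whenever this is nonzero. Apart from the trivial condition $q^d\to\infty$, Theorem 1.1 of [1] is contained in the following statement.

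**Corollary 6.**

1. *The colour classes have sizes within a constant factor of one another, and the proportion of uncoloured pairs tends to $0$ as $q\to\infty$.*
2. *There is a constant $K=K(d)$ with the following property. If $1\le k-1\le n$ and $|E|\ge Kq^{d(k-1)/k}(q-1)^{n/k}$, then every pattern with $k$ vertices and $n$ edges has an injective realization in $E$.*

*Proof.* For the first part, apply Lemma 5 with $A=B=\mathbb F_q^d$. Each of the $q-1$ colours is taken by $(1+\theta)q^{2d-1}$ ordered pairs, where $|\theta|\le2q^{-(d-1)/2}$. This bound tends to $0$. It is less than $1$ except when $(q,d)=(3,2)$, and in that case both colours occur. The first part follows.

For the second part, put $K=2^dC$ with $C>1$, and let $n'=\min(n,d)$. Then $(q-1)^{n/k}\ge2^{-d}q^{n'/k}$, so (1) holds with $n'$ in place of $n$. Since $|E|\le q^d$, this forces $n'<d$. Hence $n=n'<d$ and Theorem 1 applies. If $C$ is large enough in terms of $d$, it gives $|\theta|<1$ for the count of injective realizations, so that count is positive. ∎
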